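# A short proof of the coexistence and unfolding theorems for globally resonant homoclinic tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar map with a globally resonant homoclinic tangency can have infinitely many attracting single-round periodic solutions. Muni, McLachlan and Simpson gave necessary conditions and sufficient conditions for this. They also showed that, under perturbation, the $k$th solution is lost in saddle-node and period-doubling bifurcations at parameter distances of order $|\lambda|^{2k}$ or $|\lambda|^k/k$, where $\lambda$ is the stable eigenvalue of the saddle. We derive all of these results from one elementary estimate. In coordinates that move with the linear part of the map, every iterate near the saddle is exponentially close to the identity, so the nonlinear corrections of successive iterates can be added. One computation then covers both orientations and both scaling laws. It also shows that the bifurcations are non-degenerate.

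## 1 Introduction

The simplest periodic solutions near a homoclinic tangency are the single-round ones, which follow the homoclinic orbit once per period. At a generic tangency only finitely many of them are stable [2]. Muni's thesis [9], whose results also appear in the papers [10, 11] of Muni, McLachlan and Simpson, determines when a smooth planar map can have infinitely many stable ones. Its main result [9, Theorem 4.4.1] describes how they are lost when the map is perturbed. This paper gives a short proof of that theorem, and of the four coexistence theorems [9, Theorems 3.1.2–3.1.5] that lead up to it.

Global resonance was discovered for area-preserving maps by Gonchenko and Shilnikov [5], and unfolded in that setting in [1, 3]. There the periodic solutions are elliptic. Simpson [13] treated a piecewise-linear counterpart, for which the scaling law is different.

For smooth maps the difficulty is that the saddle is resonant, so in general it cannot be smoothly linearised. One must control $k$ iterates of a nonlinear map, and their derivatives, as $k\to\infty$. Two methods have been used.

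- The thesis estimates the iterates and the entries of their Jacobian matrices directly. This takes seven lemmas (3.2.1–3.2.6 and 4.5.1), five of them proved by induction. Each of the five theorems then has its own matching of asymptotic expansions. The unfolding also uses a parameter-dependent normal form (Lemma 4.2.1).
- The area-preserving theory uses Shilnikov's cross-form, in which the passage near the saddle is described implicitly through a boundary value problem. The required bounds on its solution are a separate result, quoted in [1] from [3, 6]. They too are obtained in a parameter-dependent normal form.

Here a single estimate, Lemma 4, takes the place of these tools. It involves no boundary value problem, treats all derivatives at once, and needs no normal form for the perturbed map beyond invariance of the axes.

The ingredients are classical. Dividing out the linear part is variation of constants, and adding small increments is the first step of averaging. Rescaling a return map to the Hénon map is a standard technique [12]. It was applied to saddles with $|\lambda\sigma|=1$ in [4], and to area-preserving global resonance in [1, 3]. From the thesis we take the idea of obtaining the necessary conditions from boundedness of the trace, and the preliminary bound that opens §4.

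The theorems are stated in §2 and the estimate is proved in §3. We prove the necessary conditions in §4, and the sufficient conditions and scaling laws in §5. An example and closing comments follow in §6 and §7.

## 2 Main results

### 2.1 Local coordinates

We use the setting of [9]. Let $f$ be a $C^\infty$ map on $\mathbb R^2$, not necessarily invertible. Suppose that on a bounded, open, convex neighbourhood $\mathcal N$ of the origin it equals

$$
T_0(x,y)=\begin{bmatrix}\lambda x\,(1+xyF(x,y))\\ \sigma y\,(1+xyG(x,y))\end{bmatrix},\qquad 0<|\lambda|<1<|\sigma|, \tag{1}
$$

where $F$ and $G$ are bounded and $C^\infty$. Suppose that $f^m(0,1)=(1,0)$ for some $m\ge1$, and that

$$
(1,0),\ (\lambda,0),\ (0,\sigma^{-1}),\ (0,\sigma^{-2})\in\mathcal N. \tag{2}
$$

Thus $(0,1)$ and $(1,0)$ belong to a homoclinic orbit. Write $T_1=(T_{1,1},T_{1,2})=f^m$ as

$$
T_1(x,y)=\begin{bmatrix}1+c_1x+c_2(y-1)+\cdots\\ d_1x+d_2(y-1)+d_3x^2+d_4x(y-1)+d_5(y-1)^2+\cdots\end{bmatrix}, \tag{3}
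$$

where the omitted terms have order two in the first row and order three in the second.

When $|\lambda\sigma|=1$, the coordinates in [9] are chosen so that

$$
F=a_1+xy\tilde F,\qquad G=b_1+xy\tilde G, \tag{4}
$$

with $\tilde F$ and $\tilde G$ smooth, and with $a_1=b_1=0$ if $\lambda\sigma=-1$. Such coordinates exist by Sternberg's theory [14]. Here, as in [9], they are part of the hypotheses, because the theorems concern the coefficients in these coordinates.

Chapter 3 of [9] uses homoclinic points $(x^*,0)$ and $(0,y^*)$. Its formulas follow from ours by scaling the axes. This multiplies $a_1$ and $b_1$ by $x^*y^*$, and replaces $c_2,d_1,d_3,d_4,d_5$ by $c_2y^*/x^*$, $d_1x^*/y^*$, $d_3x^{*2}/y^*$, $d_4x^*$, $d_5y^*$.

### 2.2 Conditions for infinite coexistence

Given $\eta>0$, an *$\mathrm{SR}_k$-solution* is a period-$(k+m)$ orbit $(x_j,y_j)$ such that $(x_j,y_j)\in\mathcal N$ and $|x_jy_j|<\eta$ for $0\le j<k$. A sequence of such solutions, with $k\to\infty$, *accumulates on the homoclinic orbit* if

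$$
(x_0,y_0)\to(1,0)\quad\text{and}\quad(x_k,y_k)\to(0,1).
$$

Accumulation on the homoclinic orbit is the hypothesis used in [11]. The thesis writes only the first limit and obtains the second by inverting $T_1$ near $(0,1)$. We write both because, if $f$ is not invertible, $(1,0)$ may have other preimages.

**Theorem 1** ([9, Theorems 3.1.2 and 3.1.3]). *Suppose $c_1d_2-c_2d_1\ne0$ or $|\lambda\sigma|\le1$. There exists $\eta>0$ such that, if $f$ has a sequence of Lyapunov stable $\mathrm{SR}_k$-solutions accumulating on the homoclinic orbit, then the following hold.*

*(i) $d_2=0$.*

*(ii) If $d_5\neq0$, then $|\lambda\sigma|=1$, and $d_1=(\lambda\sigma)^k$ for all large $k$ in the sequence.*

*(iii) If $d_5\ne0$, $\lambda\sigma=1$ and (4) holds, then $a_1+b_1=0$.*

For the remaining two theorems we assume (4) and

$$
|\lambda\sigma|=1,\qquad |d_1|=1,\qquad d_2=0,\qquad a_1+b_1=0,\qquad d_5\ne0. \tag{5}
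$$

We put $\Delta=(1-c_2-d_1d_4)^2-4d_5(d_3+c_1d_1)$ and also assume

$$
\Delta>0,\qquad -1<c_2<1-\tfrac12\sqrt\Delta. \tag{6}
$$

Let $K=\{k\ge1:(\lambda\sigma)^k=d_1\}$.

**Theorem 2** ([9, Theorems 3.1.4 and 3.1.5]). *Suppose (4)–(6) hold and let $\eta>0$. For all large $k\in K$, the map $f$ has two $\mathrm{SR}_k$-solutions, one asymptotically stable and one a saddle.*

### 2.3 Scaling laws for the saddle-node and period-doubling bifurcations

Let $f_\mu$, $\mu\in\mathbb R^n$, be a $C^\infty$ family with $f_{\mathbf 0}=f$. We assume that, for small $\mu$, the part of each coordinate axis in $\mathcal N$ is mapped into that axis. This is weaker than the assumption in [9], where $f_\mu$ is in normal form for all small $\mu$.

Let $\mathbf n_{\rm tang}$ be the gradient at $\mu=\mathbf 0$ of the second component of $f_\mu^m(0,1)$. Let $\mathbf n_{\rm eig}$ be the gradient at $\mu=\mathbf 0$ of $\det \mathrm Df_\mu(0,0)$, the product of the eigenvalues. For a direction $\mathbf v\in\mathbb R^n$, put

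$$
\nu_{\rm tang}=\mathbf n_{\rm tang}^{\mathsf T}\mathbf v,\qquad \nu_{\rm eig}=\mathbf n_{\rm eig}^{\mathsf T}\mathbf v,\qquad
\gamma_k=\frac{\nu_{\rm tang}}{\lambda^{2k}}+d_1\lambda\sigma\,\frac{k\,\nu_{\rm eig}}{\lambda^{k}}. \tag{7}
$$

**Theorem 3** ([9, Theorem 4.4.1]). *Suppose $f$ satisfies (4)–(6) and $(\nu_{\rm tang},\nu_{\rm eig})\ne(0,0)$. For all large $k\in K$ there are numbers of opposite signs,*

$$
\varepsilon_k^{\rm SN}=\frac{\Delta+\mathcal O(1/k)}{4d_5\gamma_k},\qquad
\varepsilon_k^{\rm PD}=\frac{\Delta-4(1-c_2)^2+\mathcal O(1/k)}{4d_5\gamma_k}, \tag{8}
$$

*such that $f_{\varepsilon\mathbf v}$ has an asymptotically stable period-$(k+m)$ solution for every $\varepsilon$ strictly between them. This solution undergoes a non-degenerate saddle-node bifurcation at $\varepsilon_k^{\rm SN}$ and a non-degenerate, supercritical period-doubling bifurcation at $\varepsilon_k^{\rm PD}$.*

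*In particular, both values have exact order $|\lambda|^{2k}$ if $\nu_{\rm tang}\ne0$, and exact order $|\lambda|^k/k$ if $\nu_{\rm tang}=0$.*

The thesis states this for $\lambda>0$. In that case $\gamma_k$ eventually has constant sign, so the saddle-node bifurcations all lie on one side of $\varepsilon=0$ and the period-doubling bifurcations on the other.

## 3 Iterates of the local map

From now on $T_0$ and $T_1$ refer to $f_{\varepsilon\mathbf v}$. For Theorems 1 and 2, take $\varepsilon=0$. Since the axes are invariant,

$$
T_0(x,y)=\begin{bmatrix}\lambda x\,(1+xyF+\varepsilon A)\\ \sigma y\,(1+xyG+\varepsilon B)\end{bmatrix}
$$

for smooth functions $A$ and $B$ of $(x,y,\varepsilon)$. Let $a_0$ and $b_0$ be their values at $(0,0,0)$. Then

$$
a_0+b_0=\lambda\sigma\,\nu_{\rm eig}\qquad\text{if }|\lambda\sigma|=1. \tag{9}
$$

For $0\le j\le k$ we use the moving coordinates $(X,Y)$ given by

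$$
(x,y)=L_j(X,Y)=(\lambda^jX,\ \sigma^{j-k}Y).
$$

The maps $L_j$ do not increase distances. Their key property is that $xy$ is small at every step:

$$
|\lambda^j\sigma^{j-k}|\le\rho,\qquad\text{where }\rho=\max\left(|\lambda|^k,|\sigma|^{-k}\right). \tag{10}
$$

Define

$$
\Phi_j=L_j^{-1}\circ T_0^j\circ L_0,\qquad \Psi=L_0^{-1}\circ T_1\circ L_k .
$$

Then $L_k$ conjugates $\Phi_k\circ\Psi$ to the return map $T_0^k\circ T_1$.

We put $\varepsilon=\omega_kt$, where $\omega_k=\mathcal O(\rho/k)$ and $t$ ranges over a fixed compact interval. **All estimates of functions include derivatives.** That is, a function is $\mathcal O(\theta_k)$ if, for each $r$, its $C^r$ norm in the phase variables and $t$ is at most $C_r\theta_k$ for large $k$, with $C_r$ independent of $j$ and $k$. By the product and chain rules, such estimates can be multiplied, and they survive substitution of an $\mathcal O(1)$ map.

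**Lemma 4.** *There is a closed disc $\mathcal B$ centred at $(1,1)$ such that, for large $k$, we have $T_0^j(L_0\mathcal B)\subset\mathcal N$ for $0\le j<k$, and on $\mathcal B$*

$$
\Phi_j=\mathrm{id}+\mathcal O(k\rho),\qquad 0\le j\le k. \tag{11}
$$

*If $|\lambda\sigma|=1$ and (4) holds, then, with $s=\sum_{j=0}^{k-1}\lambda^j\sigma^{j-k}$,*

$$
\Phi_k(X,Y)=\begin{bmatrix}X\,(1+a_1sXY+a_0k\varepsilon)\\ Y\,(1+b_1sXY+b_0k\varepsilon)\end{bmatrix}+\mathcal O(\rho/k). \tag{12}
$$

*Proof.* Consider the origin, the points $(\lambda^i,0)$ with $i\ge0$, and the points $(0,\sigma^{-i})$ with $i\ge1$. By (2) and convexity they form a compact subset of $\mathcal N$. By (10), $L_j(1,1)$ is within $\sqrt\rho$ of this set for $0\le j<k$. So there is a closed disc $\mathcal B'$ about $(1,1)$, of radius $2\kappa\le 2$, such that for large $k$ all these sets $L_j\mathcal B'$ lie in one compact subset of $\mathcal N$. Let $\mathcal B$ be the concentric disc of radius $\kappa$.

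On $\mathcal B'$, with $(x,y)=L_j(X,Y)$, one step of the map is

$$
L_{j+1}^{-1}\circ T_0\circ L_j=\mathrm{id}+g_j,\qquad
g_j=\begin{bmatrix}X\,(xyF+\varepsilon A)\\ Y\,(xyG+\varepsilon B)\end{bmatrix}.
$$

Here $xy$ and $\varepsilon$ are $\mathcal O(\rho)$. The functions $F,G,A,B$ are $\mathcal O(1)$ because $\|L_j\|\le1$. Hence $g_j=\mathcal O(\rho)$.

Fix $r$ and let $\|\cdot\|$ be the $C^r$ norm on $\mathcal B$, including the variable $t$. Provided $\|\Phi_j-\mathrm{id}\|\le\kappa$, the identity

$$
g_j\circ\Phi_j-g_j=\int_0^1\mathrm Dg_j\big(\mathrm{id}+\theta(\Phi_j-\mathrm{id})\big)\,(\Phi_j-\mathrm{id})\,d\theta
$$

and the $C^{r+1}$ bound on $g_j$ give a constant $C$, independent of $j$ and $k$, with

$$
\|g_j\|\le C\rho,\qquad \|g_j\circ\Phi_j-g_j\|\le C\rho\,\|\Phi_j-\mathrm{id}\|.
$$

Now $\Phi_0=\mathrm{id}$ and $\Phi_{j+1}=\Phi_j+g_j\circ\Phi_j$, so each step changes $\Phi_j$ by at most $2C\rho$. Once $2Ck\rho\le\kappa$, the proviso therefore holds for all $j\le k$. This proves (11), and shows that $T_0^j(L_0\mathcal B)\subset L_j\mathcal B'\subset\mathcal N$ for $j<k$. Summing over $j$ also gives

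$$
\Phi_k=\mathrm{id}+\sum_{j=0}^{k-1}g_j+\mathcal O(k^2\rho^2).
$$

Finally, if $|\lambda\sigma|=1$ and (4) holds, then

$$
xyF+\varepsilon A=a_1\lambda^j\sigma^{j-k}XY+a_0\varepsilon+\mathcal O\!\left(\rho^2+\left(|\lambda|^j+|\lambda|^{k-j}\right)\rho/k\right),
$$

and likewise for $xyG+\varepsilon B$. These errors sum to $\mathcal O(k\rho^2+\rho/k)$. Since $k^2\rho^2=\mathcal O(\rho/k)$, we obtain (12). ∎

Below, $\tau$ and $\delta$ denote the trace and determinant of the Jacobian matrix of the return map at a fixed point. We use the usual linear stability tests [7]. The fixed point is asymptotically stable if $1\pm\tau+\delta>0$ and $\delta<1$. A Lyapunov stable fixed point has no eigenvalue outside the unit circle, so it has $|\tau|\le2$ and $|\delta|\le1$.

## 4 Proof of the necessary conditions

*Proof of Theorem 1.* Write $(X_j,Y_j)=L_j^{-1}(x_j,y_j)$. All limits are taken along the given sequence.

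**Step 1 — Lemma 4 applies.** Choose $\eta$ so that $|1+xyF|\le|\lambda|^{-1/2}$ and $|1+xyG|\ge|\sigma|^{-1/2}$ at all points of $\mathcal N$ with $|xy|<\eta$. Then

$$
|x_j|\le|\lambda|^{j/2}|x_0|,\qquad |y_j|\le|\sigma|^{(j-k)/2}|y_k|,
$$

so $x_jy_j=\mathcal O(\sqrt\rho)$ by (10). By (1), it follows that $y_k=\sigma^ky_0\left(1+\mathcal O(k\sqrt\rho)\right)$. Hence $(X_0,Y_0)=(x_0,\sigma^ky_0)\to(1,1)$. By (11), also $(X_k,Y_k)\to(1,1)$.

**Step 2 — Consequences of stability.** The point $(X_k,Y_k)$ is fixed by $\Phi_k\circ\Psi$. By (11) its Jacobian matrix is

$$
(I+o(1))\begin{bmatrix}\lambda^k\,\partial_xT_{1,1}&\partial_yT_{1,1}\\ (\lambda\sigma)^k\,\partial_xT_{1,2}&\sigma^k\,\partial_yT_{1,2}\end{bmatrix},
$$

with the derivatives evaluated at $(x_k,y_k)$. The determinant $(\lambda\sigma)^k(c_1d_2-c_2d_1+o(1))$ is bounded. So under either hypothesis $|\lambda\sigma|\le1$, and $\rho=|\sigma|^{-k}$.

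Every entry of the second factor except the last is now bounded. Since the trace is bounded, so is the last entry. As $x_k=\mathcal O(\rho)$, this says

$$
d_2+(2d_5+o(1))(y_k-1)=\mathcal O(\rho).
$$

This proves (i). If $d_5\ne0$, it also gives $y_k=1+\mathcal O(\rho)$.

**Step 3 — Close the orbit.** Suppose $d_5\ne0$. Substituting $(x_k,y_k)$ into (3), we now have

$$
Y_k=1+\mathcal O(\rho),\qquad X_0=1+\mathcal O(\rho),\qquad Y_0=d_1(\lambda\sigma)^kX_k+\mathcal O(\rho). \tag{13}
$$

Hence $d_1(\lambda\sigma)^k\to1$, which proves (ii).

In case (iii) we have $d_1=1$, so (13) gives $(X_k-X_0)+(Y_k-Y_0)=\mathcal O(|\lambda|^k)$. By (12) with $s=k\lambda^k$, the same quantity equals $k\lambda^k(a_1+b_1+o(1))$. Thus $a_1+b_1=0$. ∎

## 5 Proof of the sufficient conditions and the main result

*Proof of Theorems 2 and 3.* Let $k\in K$ and $h=\lambda^k$, so that $\rho=|h|$ and $\sigma^k=d_1/h$. For Theorem 2 put $\varepsilon=t=0$ throughout. For Theorem 3 put $\varepsilon=t/\gamma_k$. Whether or not $\nu_{\rm tang}$ vanishes, (7) gives

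$$
1/\gamma_k=\mathcal O(\rho/k),\qquad \nu_{\rm tang}\,\varepsilon=\mathcal O(\rho^2).
$$

**Step 1 — Rescale the return map.** Let $p=a_1s+a_0k\varepsilon$ and $q=b_1s+b_0k\varepsilon$. Both are $\mathcal O(k\rho)$. By (9) and $a_1+b_1=0$,

$$
p+q=\lambda\sigma\,\nu_{\rm eig}\,k\varepsilon. \tag{14}
$$

Define coordinates $(u,w)$ by

$$
X=1+p+hu,\qquad Y=1+hw,
$$

and let $(u,w,t)$ range over any fixed compact box. Then $L_k(X,Y)=(hX,1+hw)$, with $X=1+\mathcal O(k\rho)$. At this point the parameter adds $\mathcal O(\rho/k)$ to the first row of (3), and $\nu_{\rm tang}\varepsilon+\mathcal O(\rho^2/k)$ to the second. Therefore

$$
\Psi=\begin{bmatrix}1+h(c_1+c_2w)\\ X+d_1h\left(d_3+d_4w+d_5w^2+\nu_{\rm tang}\varepsilon/h^2\right)\end{bmatrix}+\mathcal O(\rho/k).
$$

In particular $\Psi=(1,1)+\mathcal O(k\rho)$. So by (12) the passage near the saddle acts as a translation:

$$
\Phi_k\circ\Psi=\Psi+(p,q)+\mathcal O(\rho/k).
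$$

To return to the coordinates $(u,w)$, subtract $(1+p,1)$ and divide by $h$. By (7) and (14),

$$
\frac{p+q}{h}+\frac{d_1\nu_{\rm tang}\varepsilon}{h^2}=d_1\gamma_k\varepsilon=d_1t.
$$

The return map is thus

$$
R_k=H+\mathcal O(1/k),\qquad
H(u,w)=\begin{bmatrix}c_1+c_2w\\ u+d_1\left(t+d_3+d_4w+d_5w^2\right)\end{bmatrix}. \tag{15}
$$

By Lemma 4, a fixed point of $R_k$ gives a periodic orbit with $(x_j,y_j)=L_j\big((1,1)+\mathcal O(k\rho)\big)$ for $0\le j\le k$, lying in $\mathcal N$ for $j<k$. For large $k$ we then have $|x_jy_j|<\eta$, and $|x_j|$ is strictly decreasing. The least period exceeds $k$ and divides $k+m$, so it equals $k+m$ once $k\ge m$. Hence the orbit is an $\mathrm{SR}_k$-solution.

**Step 2 — Fixed points of the limit map.** In place of $w$ use the affine coordinate $z=1-c_2-d_1(d_4+2d_5w)$. Completing the square shows that the fixed points of $H$ form the curve

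$$
u=c_1+c_2w,\qquad t=\frac{\Delta-z^2}{4d_5}. \tag{16}
$$

Along it $\mathrm DH=\begin{bmatrix}0&c_2\\1&1-c_2-z\end{bmatrix}$, so

$$
\delta=-c_2,\qquad 1-\tau+\delta=z,\qquad 1+\tau+\delta=2(1-c_2)-z. \tag{17}
$$

By (6) we have $|c_2|<1$ and $0<\sqrt\Delta<2(1-c_2)<4$. So at $t=0$ the fixed point with $z=\sqrt\Delta$ is attracting, and the one with $z=-\sqrt\Delta$ is a saddle. Both are hyperbolic, so they persist for $R_k$ when $k$ is large. This proves Theorem 2.

**Step 3 — The interval of stability.** For fixed $z\in[-1,4]$, the equation $H(u,w)=(u,w)$ is affine in $(u,t)$, with a constant invertible linear part. By (15) and the contraction mapping theorem with parameters, $R_k(u,w)=(u,w)$ can be solved for $(u,t)$ as a smooth function of $z\in[-1,4]$. Along this curve, (16) and (17) hold with errors $\mathcal O(1/k)$, derivatives included.

Thus, for large $k$:

- $|\delta|<1$ on the whole curve;
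- $1-\tau+\delta$ is increasing in $z$, with a simple zero $z^{\rm SN}=\mathcal O(1/k)$;
- $1+\tau+\delta$ is decreasing in $z$, with a simple zero $z^{\rm PD}=2(1-c_2)+\mathcal O(1/k)$.

The fixed point is therefore asymptotically stable for $z^{\rm SN}<z<z^{\rm PD}$. Its eigenvalues are $1$ and $\delta$ at $z^{\rm SN}$, and $-1$ and $-\delta$ at $z^{\rm PD}$.

By (16), the values of $\varepsilon=t/\gamma_k$ at the two ends are those in (8). They have opposite signs because $0<\Delta<4(1-c_2)^2$. By continuity, every value of $\varepsilon$ strictly between them is attained on the stable arc.

**Step 4 — Non-degeneracy.** We use the standard criteria [8, Chapters 4 and 5] for the map $\xi\mapsto\phi(\xi,t)$ on the centre manifold.

- An eigenvalue $1$ gives a non-degenerate saddle-node bifurcation if $\phi_t\ne0$ and $\phi_{\xi\xi}\ne0$.
- An eigenvalue $-1$ gives a non-degenerate, supercritical period-doubling bifurcation if it crosses $-1$ with nonzero speed and the normal form $\xi\mapsto-\xi+\ell\xi^3+\cdots$ has $\ell>0$.

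These are open conditions on the derivatives of order at most three at the bifurcation point. By (15) and Step 3, it suffices to check them for $H$.

At $z=0$ the eigenvalue $1$ has right eigenvector $(c_2,1)$ and normalised left eigenvector $(1,1)/(1+c_2)$. Hence $\phi_t=d_1/(1+c_2)$ and $\phi_{\xi\xi}=2d_1d_5/(1+c_2)$, and neither is zero.

At $z=2(1-c_2)$ the crossing has nonzero speed, because $1+\tau+\delta$ has a simple zero and $dt/dz\ne0$. At this parameter value, the displacement $\zeta_i$ of $w$ from the fixed point along an orbit satisfies

$$
\zeta_{i+1}=(c_2-1)\zeta_i+c_2\zeta_{i-1}+d_1d_5\zeta_i^2 .
$$

The critical eigenvector is $(-c_2,1)$, so $\zeta$ is a coordinate on the centre manifold. Substitute the normal form $\zeta_i=\xi_i+\beta\xi_i^2$, $\ \xi_{i\pm1}=-\xi_i\pm\ell\xi_i^3+\cdots$. The quadratic terms give $2(1-c_2)\beta=d_1d_5$, and the cubic terms give $(1+c_2)\ell=2d_1d_5\beta$. Hence $\ell=d_5^2/(1-c_2^2)>0$. This proves Theorem 3. ∎

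## 6 An explicit example

Near its homoclinic orbit, the simplest member of the family studied in [9, Chapter 5] is

$$
T_0(x,y)=\left(\lambda x,\ y/\lambda\right),\qquad T_1(x,y)=\left(1+c_2(y-1),\ \varepsilon+x+d_5(y-1)^2\right),
$$

with $|c_2|<1$ and $d_5\neq 0$. Here $\Phi_k=\mathrm{id}$, $p=q=0$ and $\gamma_k=\lambda^{-2k}$, and $R_k=H$ with no error term. Since $\Delta=(1-c_2)^2$, the bifurcation values for large $k$ are exactly

$$
\varepsilon_k^{\rm SN}=\frac{(1-c_2)^2}{4d_5}\lambda^{2k},\qquad \varepsilon_k^{\rm PD}=-\frac{3(1-c_2)^2}{4d_5}\lambda^{2k}.
$$

## 7 Conclusions

In moving coordinates, the passage near the resonant saddle is, to the accuracy required, a translation by $(p,q)$. The global map carries a displacement in $X$ to an equal displacement in $Y$, so only the sum $p+q$ survives a full circuit. This sum equals $(a_1+b_1)s+(a_0+b_0)k\varepsilon$, and it must be $\mathcal O(|\lambda|^k)$ for the rescaled return map to stay bounded.

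The first term explains the difference in codimension found in [9]. If $\lambda\sigma=1$ then $s=k\lambda^k$, which forces $a_1+b_1=0$. If $\lambda\sigma=-1$ then the sum defining $s$ alternates, and no such condition arises. The second term gives the scaling law $|\lambda|^k/k$.

The thesis also observes slower scaling laws in an example with $\nu_{\rm tang}=\nu_{\rm eig}=0$. These lie outside Theorem 3 and are not treated here.
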